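# The optimal observation time for recovering a Hawkes network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linkerhägner, Bortolasi, Baldassari, de Hoop and Dokmanić showed that a Hawkes network on $d$ nodes can be recovered from an observation of length $O(\log d)$, provided the in-degree $k$ is fixed and the coupling is fixed and sufficiently weak. They left the dependence on the other parameters open. We remove the weak-coupling hypothesis and show that the optimal time is of order $\theta_-^{-2}\log d$, uniformly in $k$, where $\theta_-$ is the smallest edge weight. Linear programming attains this rate. As the edge weights tend to zero, we also find the exact constant at which the minimax error drops from one to zero.

## 1. Results

### The problem

We use the model of [1]. A stationary point process $N=(N_1,\dots,N_d)$ has intensities
$$\lambda_i(t)=\mu_i+\sum_j\theta_{ij}X_j(t-),\qquad X_j(t)=\int_{(-\infty,t]}e^{-\beta(t-s)}\,dN_j(s).$$
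We observe $X(0)$ and the events in $(0,T]$. The class $\mathcal G$ consists of all $(\mu,\Theta)$ such that $\mu_i\in[\mu_-,\mu_+]\subset(0,\infty)$ and each row of $\Theta$ has at most $k$ nonzero entries, all in $[\theta_-,\theta_+]$. We assume
$$\gamma:=k\theta_+/\beta<1.$$
Out-degrees are unrestricted. In [1], $\theta_\pm=\alpha w_\pm$ with $w_\pm$ fixed. The parameters defining the class are known, and the minimax error is
$$\mathcal R(T)=\inf_{\widehat G}\sup_{(\mu,\Theta)\in\mathcal G}\mathbb P\big(\widehat G\ne\operatorname{supp}\Theta\big).$$

### Previous results

The best result we know for this problem is [1]. For fixed $k$ and fixed $\alpha\le\alpha_0$, where $\alpha_0$ is an unspecified small constant, it proves that $T\ge C(\alpha,k)\log d$ suffices. A formal power count in its appendix gives $C(\alpha,k)$ of order $\alpha^{-12}$, improved there to $\alpha^{-4}\operatorname{polylog}(1/\alpha)$. Its lower bound has order $(k\theta_-^2)^{-1}\log d$. It states that the optimal dependence on the parameters other than $d$ is open.

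Results for other, often more general, Hawkes models require longer observations. Mossel and Sridhar [2] recover the undirected graph of a nonstationary bounded-degree process with $T=\log^{100}d$. The bounds in [3, 4] contain failure probabilities of the form $d^2Te^{-cT^{1/5}}$, so they need $T\gtrsim\log^5d$. See also [5] for graphon models and [6] for Bayesian estimation.

### New results

**Theorem 1 (optimal rate).** Fix any $\gamma_0\in(0,1)$. There are constants $c,C,C'>0$, depending only on $(\beta,\mu_\pm,\gamma_0)$, such that the following hold for all $d\ge2$, $k\ge1$ and $0<\theta_-\le\theta_+$ with $\gamma\le\gamma_0$.

**(a)** Let $0<\delta\le1/2$ and $T\ge C\log(d/\delta)$. An estimator computed from $d$ linear programs, without knowledge of $k$ or $\theta_\pm$, satisfies
$$\max_{i,j}|\widehat\theta_{ij}-\theta_{ij}|\le C\sqrt{\log(d/\delta)/T}$$
with probability at least $1-\delta$. Hence thresholding at $\theta_-/2$ recovers the network when $T\ge C'\theta_-^{-2}\log(d/\delta)$.

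**(b)** For every $T$,
$$1-\mathcal R(T)\le\exp\big(-c\,d\,e^{-C\theta_-^2T}\big).$$

**(c)** If $\gamma\le\gamma_0$ is weakened to $\max_i\sum_j\theta_{ij}\le\gamma_0\beta$, the error bound in (a) holds with an extra factor $(1+k\theta_+/\beta)^{3/2}$.

By (a) and (b), once $d/\delta$ exceeds a constant, the least time giving error at most $\delta$ is of order $\theta_-^{-2}\log(d/\delta)$. This holds for every subcritical coupling, and the constants do not depend on $k$.

**Theorem 2 (sharp threshold).** Fix $\beta$, $\mu_-<\mu_+$ and $\gamma_0<1$. Let $d\to\infty$ and $\theta_+\to0$ at any relative speed, with $\theta_+/\theta_-$ bounded. Let $1\le k\le d/2$ vary arbitrarily subject to $\gamma\le\gamma_0$. Put
$$\boxed{\,T_c=\frac{4\beta\mu_+}{(1-\gamma)\,\mu_-\,\theta_-^2}\Big(\sqrt{2\log d}+\sqrt{\log(dk)}\Big)^2.}$$
Then, for every fixed $\eta\in(0,1)$,
$$\mathcal R((1+\eta)T_c)\to0\qquad\text{and}\qquad\mathcal R((1-\eta)T_c)\to1.$$

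For fixed $k$ this gives
$$T_c\sim(12+8\sqrt2)\,\frac{\beta\mu_+}{\mu_-}\,\frac{\log d}{\theta_-^2}.$$
Theorem 2 also covers strongly coupled networks, in which $k$ is of order $1/\theta_+$ and $\gamma$ is any constant below one.

When $\gamma\to0$, thresholding a covariance statistic attains $T_c$. Otherwise our estimator for the exact constant uses exhaustive search. We do not determine the exact constant when the edge weights stay fixed or when $\mu_-=\mu_+$. Theorem 1 gives the optimal order in those cases.

### Methods and credit

The argument of [1] needs indirect correlations to be smaller than direct ones. We instead prove a restricted eigenvalue bound that holds at every subcritical coupling. We control the empirical covariance through a pathwise Lyapunov equation, so that clipping costs nothing in the rate.

Clipping and concentration through weighted Poisson clusters come from [1]. The linear program is a Dantzig selector [7], used for autoregressions in [8]. The shape of $T_c$ parallels the Gaussian sequence threshold [9]. Correcting a pilot estimate before thresholding follows [10], and our pilot uses the penalized likelihood argument of [11].

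## 2. Concentration and covariance

Rescale time so that $\beta=1$. Constants $c,C$ may change from line to line and depend only on $(\mu_\pm,\gamma_0)$. Sections 2 and 3 assume only
$$\mu_i\in[\mu_-,\mu_+],\qquad0\le\theta_{ij}\le\theta_+\le1,\qquad\sum_j\theta_{ij}\le\gamma_0.\tag{A}$$

Write $\theta_i$ for row $i$ of $\Theta$, viewed as a column vector, and $\|\cdot\|_{\max}$ for the largest absolute entry. Set
$$\langle f\rangle=\frac1T\int_0^Tf\,dt,\qquad M_i(t)=N_i((0,t])-\int_0^t\lambda_i\,ds.$$
The mean $m=\mathbb EX(0)=\mathbb E\lambda(0)=(I-\Theta)^{-1}\mu$ satisfies $\mu_-\le m_j\le\mu_+/(1-\gamma_0)$.

We use three standard facts.

**(F1) Exponential supermartingales** [12]. For positive, locally bounded, predictable $\chi$,
$$\mathbb E\exp\Big(\int_0^T\log\chi\,dN_i-\int_0^T(\chi-1)\lambda_i\,dt\Big)\le1.$$
Taking $\chi=e^{sH}$ gives Bernstein's inequality: if $H$ is predictable and $|H|\le R$, then
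$$\mathbb P\Big(\Big|\int_0^TH\,dM_i\Big|\ge y,\ \int_0^TH^2\lambda_i\,dt\le v\Big)\le2\exp\Big(-\frac{y^2}{2v+2Ry/3}\Big).$$

**(F2) Cluster representation** [13]. The process $N$ is the superposition of a Poisson process of clusters. Roots of type $j$ arrive at rate $\mu_j$. Each event of type $j$ independently has $\mathrm{Poisson}(\theta_{ij})$ children of type $i$, after independent $\mathrm{Exp}(1)$ delays.

**(F3) Poisson concentration** ([14]; also derived in [1, Appendix A.4]). Let $F$ be an integrable functional of a Poisson process with intensity measure $\nu$. If adding a point $z$ always changes $F$ by at most $h(z)$ in absolute value, then
$$\log\mathbb Ee^{s(F-\mathbb EF)}\le\int\phi(|s|h)\,d\nu,\qquad\phi(x)=e^x-1-x.$$

For $n\ge1$, every row of $\Theta^n$ has sum at most $\gamma_0^n$ and entries at most $\gamma_0^{n-1}\theta_+$. Therefore
$$\|(\Theta^\top)^nv\|_1\le\gamma_0^n\|v\|_1,\qquad\|(\Theta^\top)^nv\|_2\le\gamma_0^{n-1/2}\sqrt{\theta_+}\,\|v\|_1.\tag{1}$$

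For $b\in\mathbb R_+^d$, call $f:\mathbb R_+^d\to\mathbb R$ *$b$-Lipschitz* if $|f(x)-f(y)|\le\sum_jb_j|x_j-y_j|$. Put
$$\|b\|_*=\|b\|_2+\sqrt{\theta_+}\,\|b\|_1\le2\|b\|_1.$$

**Lemma 3.** Let $f$ be $b$-Lipschitz, and write $\mathbb Ef=\mathbb Ef(X(0))$. Then
$$\mathbb P\big(|f(X(0))-\mathbb Ef|>C\|b\|_*u\big)\le2e^{-u}\qquad(u\ge1),$$
$$\mathbb P\big(|\langle f(X)\rangle-\mathbb Ef|>C\|b\|_*\sqrt{u/T}\big)\le2e^{-u}\qquad(0<u\le T).$$

*Proof.* Let $F=f(X(0))$ and $\tau=1$, or let $F=T\langle f(X)\rangle$ and $\tau=T$. For a cluster, let $W$ be the sum of $b_{\text{type}}$ over its events, and let $x(t)$ be its contribution to $X(t)$. Then $b^\top x(t)\le W$ and $\int_{\mathbb R}b^\top x(t)\,dt=W$.

Adding the cluster changes $F$ by at most $h=b^\top x(0)$ in the first case and $h=\int_0^Tb^\top x\,dt$ in the second. In both cases $h\le W$, and the integral of $h$ over the root time is $\tau W$. By convexity, $\phi(sh)\le(h/W)\phi(sW)$. So (F3) gives, for $s\ge0$,
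$$\log\mathbb Ee^{\pm s(F-\mathbb EF)}\le\tau\mu^\top(r-sw).\tag{2}$$
Here $r_j=\mathbb E_je^{sW}-1$ and $w_j=\mathbb E_jW$, where $\mathbb E_j$ refers to a root of type $j$.

Put $a=\gamma_0^{-1/2}$ and $q=\sum_{n\ge0}(a\Theta^\top)^nb$. By (1),
$$q=b+a\Theta^\top q,\qquad\|q\|_1\le C\|b\|_1,\qquad\|q\|_2\le C\|b\|_*.\tag{3}$$
Branching gives $w=b+\Theta^\top w$. Truncating by generation, it also shows that $r$ is the increasing limit of the coordinatewise recursion
$$r^{(0)}=0,\qquad\log(1+r^{(n+1)})=sb+\Theta^\top r^{(n)}.$$

If $s\|b\|_*\le c$, then $e^{sq_j}-1\le asq_j$ for all $j$. Induction using (3) then gives $r\le asq$. Since $\log(1+r_j)\ge r_j-r_j^2/2$,
$$(I-\Theta^\top)(r-sw)\le(r_j^2/2)_j.$$
Multiply by $m^\top$ and use $m^\top(I-\Theta^\top)=\mu^\top$. This bounds (2) by $C\tau s^2\|b\|_*^2$. Chernoff's bound with $s=c/\|b\|_*$, respectively $s=c\sqrt{u/T}/\|b\|_*$, finishes the proof. ∎

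**Lemma 4.** There is a constant $R_0$ such that, for $R\ge R_0$, $u\ge1$ and each $j$, with probability at least $1-Ce^{-u}$,
$$\int_0^TX_j\mathbf 1\{X_j\ge R\}\,dt\le C(u+Te^{-cR}).$$

*Proof.* Take $q$ from (3) with $b=e_j$, and let $y=q^\top x\ge x_j$. Choose a constant $\sigma>0$ so small that $e^{\sigma q_l}-1\le\sqrt a\,\sigma q_l$ for all $l$ and, by Lemma 3, $\mathbb Ee^{\sigma q^\top X(0)}\le C$. Since $\Theta^\top q\le q/a$, the generator $\mathcal L$ of $X$ satisfies
$$\mathcal Le^{\sigma y}=e^{\sigma y}\Big(\sum_l\lambda_l(e^{\sigma q_l}-1)-\sigma y\Big)\le e^{\sigma y}(C_1-c_1y).$$

Let $\Phi=1+e^{\sigma(y-R)}$ and $R_0=2C_1/c_1$. Considering the ranges $y\ge R$, $C_1/c_1\le y<R$ and $y<C_1/c_1$ separately gives
$$-\mathcal L\Phi/\Phi\ge\tfrac14c_1y\mathbf 1\{y\ge R\}-Ce^{-\sigma R}.$$
The process $\Phi(X(t))\exp(-\int_0^t\mathcal L\Phi/\Phi)$ is a nonnegative local martingale whose initial mean is at most $C$. As $\Phi\ge1$, Markov's inequality gives the claim. ∎

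Let $\Sigma=\operatorname{Cov}X(0)$, $D=\operatorname{diag}(m)$ and $\mathcal KA=2A-\Theta A-A\Theta^\top$. By (A),
$$\|\mathcal KA\|_{\max}\ge2(1-\gamma_0)\|A\|_{\max}.\tag{4}$$
The state satisfies
$$dX=-(I-\Theta)(X-m)\,dt+dM.\tag{5}$$
The product rule and stationarity give $\mathcal K\Sigma=D$. The unique solution is $\Sigma=\int_0^\infty e^{-2t}e^{t\Theta}De^{t\Theta^\top}dt$, so
$$v^\top\Sigma v\ge\mu_-\int_0^\infty e^{-2t}\|e^{t\Theta^\top}v\|_2^2\,dt.\tag{6}$$

**Lemma 5.** Let $K=1+k\theta_+$.

1. $\|\Sigma-D/2\|_{\max}\le C\theta_+$.
2. If $\|v\|_1\le2\sqrt k\|v\|_2$, then $v^\top\Sigma v\ge cK^{-1/2}\|v\|_2^2$.
3. If $k\theta_+\le1$ and $v$ has at most $k$ positive and at most $k$ negative entries, then $v^\top\Sigma v\ge(\log2-\frac12)\mu_-\|v\|_2^2$.

*Proof.* For part 1, apply (4) to the identity $\mathcal K(\Sigma-D/2)=(\Theta D+D\Theta^\top)/2$.

For part 2, (1) gives $\|e^{t\Theta^\top}v\|_2\ge(1-2\sqrt K(e^t-1))\|v\|_2$. This is at least $\|v\|_2/2$ for $t\le1/(8\sqrt K)$. Now use (6).

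For part 3, write $v=v_+-v_-$ with $v_\pm$ the positive and negative parts. The vectors $(\Theta^\top)^nv_\pm$ are nonnegative, so their inner product is nonnegative. Thus (1) gives, for $n\ge1$,
$$\|(\Theta^\top)^nv\|_2^2\le\theta_+\big(\|v_+\|_1^2+\|v_-\|_1^2\big)\le\|v\|_2^2.$$
Hence $\|e^{t\Theta^\top}v\|_2\ge(2-e^t)\|v\|_2$. Use (6) and $\int_0^{\log2}(2e^{-t}-1)^2dt=\log2-\frac12$. ∎

## 3. Empirical covariances

Set
$$\ell=\log(d/\delta),\qquad\varepsilon=\sqrt{\ell/T},\qquad R=\varepsilon^{-1/4},\qquad Z_j=\min(X_j,R).$$
Our statistics are
$$\widehat\Sigma=\big\langle(Z-\langle Z\rangle)(Z-\langle Z\rangle)^\top\big\rangle,\qquad\widehat B_{ij}=\frac1T\int_0^T\big(Z_j(t-)-\langle Z_j\rangle\big)\,dN_i(t).$$
For the analysis, put $U=Z-m$, $Y=X-Z$, and
$$\xi_{ij}=\frac1T\int_0^TU_j(t-)\,dM_i(t),\qquad V_{ij}=\langle U_j^2\lambda_i\rangle.$$

**Proposition 6.** If $\varepsilon$ is below a small constant, there is an event $\Omega$ of probability at least $1-\delta$ on which, for all $i,j$:

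**(a)** $|V_{ij}-m_im_j/2|\le C(\sqrt\varepsilon+\sqrt{\theta_+})$ and $|\xi_{ij}|\le C\varepsilon$;

**(b)** $\|\widehat B-\Theta\widehat\Sigma-\xi\|_{\max}\le C\varepsilon^{3/2}$;

**(c)** $\|\widehat\Sigma-\Sigma\|_{\max}+\|\langle U(X-m)^\top\rangle-\Sigma\|_{\max}\le C\varepsilon$.

*Proof.* We intersect $O(d^2)$ events, each failing with probability $O(e^{-u})$, where $u$ is a large constant times $\ell$. For small $\varepsilon$ we have $u\le T$, $R\ge R_0$ and $|U_j|\le R$. Also $e^{-cR}\le C\varepsilon^2$.

Lemmas 3 and 4 give, for every $j$,
$$X_j(0)+X_j(T)\le C\ell,\qquad|\langle X_j\rangle-m_j|\le C\varepsilon,\qquad\int_0^TX_j\mathbf 1\{X_j\ge R\}\,dt\le C\ell.$$
The process $Y_j=(X_j-R)_+$ jumps only upward and decreases at rate $X_j\mathbf 1\{X_j>R\}$. Its total variation is at most $Y_j(T)$ plus twice its total decrease. Together with the integrated form of (5), this yields
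$$\langle Y_j\rangle+\frac1T\int_0^T|dY_j|\le C\varepsilon^2,\qquad|\langle U_j\rangle|+\frac{|M_j(T)|}T+\Big|\frac{N_j((0,T])}T-m_j\Big|\le C\varepsilon.\tag{7}$$

(a) The function $f=U_j^2(\mu_i+\theta_i^\top Z)$ is $b$-Lipschitz with $\|b\|_1\le CR^2$. By Lemma 3 and (7),
$$V_{ij}=\langle f\rangle+O(R^2\varepsilon^2)=\mathbb Ef+O(R^2\varepsilon)=\mathbb Ef+O(\sqrt\varepsilon).$$
The exponential tails in Lemma 3 give $\mathbb Ef=\mathbb E[(X_j-m_j)^2\lambda_i]+O(e^{-cR})$. Since $\|\theta_i\|_*\le2\sqrt{\theta_+}$, the same lemma gives $\operatorname{Var}\lambda_i\le C\theta_+$. By Cauchy–Schwarz and Lemma 5,
$$\mathbb E[(X_j-m_j)^2\lambda_i]=m_i\Sigma_{jj}+O(\sqrt{\theta_+})=m_im_j/2+O(\sqrt{\theta_+}).$$
In particular $V_{ij}\le C$. As $R\varepsilon\le1$, Bernstein's inequality gives $|\xi_{ij}|\le C\varepsilon$.

(b) Substituting $dN_i=dM_i+(\mu_i+\theta_i^\top Z+\theta_i^\top Y)\,dt$ gives
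$$\widehat B_{ij}=\xi_{ij}+(\Theta\widehat\Sigma)_{ij}-\langle U_j\rangle M_i(T)/T+\big\langle(Z_j-\langle Z_j\rangle)\,\theta_i^\top Y\big\rangle.$$
By (7), the last two terms are $O(R\varepsilon^2)$.

(c) By (5),
$$dU=-(I-\Theta)U\,dt+dM-\big[(I-\Theta)Y\,dt+dY\big].$$
By (7), each coordinate of the bracket has total variation $O(T\varepsilon^2)$. Distinct coordinates never jump together. At a jump of $N_j$ we have $\Delta U_j=1-\Delta Y_j\in[0,1]$, so $|(\Delta U_j)^2-1|\le2\Delta Y_j$.

Apply the product rule to $U_jU_l$ and divide by $T$. With $\Gamma=\langle UU^\top\rangle$, we obtain
$$(\mathcal K\Gamma)_{jl}=\mathbf 1_{j=l}\frac{N_j((0,T])}T+\xi_{jl}+\xi_{lj}+O(R\varepsilon^2+R^2/T)=D_{jl}+O(\varepsilon).$$
Now (4) gives $\|\Gamma-\Sigma\|_{\max}\le C\varepsilon$. Finally, $\widehat\Sigma=\Gamma-\langle U\rangle\langle U\rangle^\top$ and $\langle U(X-m)^\top\rangle=\Gamma+\langle UY^\top\rangle$, so (7) completes the proof. ∎

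## 4. Proof of Theorem 1(a) and (c)

Let $\widehat B_i$ be row $i$ of $\widehat B$. By Proposition 6, there is a constant $C_0$ with $\|\widehat B_i-\widehat\Sigma\theta_i\|_\infty\le C_0\varepsilon$ on $\Omega$. Define
$$\widehat\theta_i\in\arg\min\big\{\|\vartheta\|_1:\ \|\widehat B_i-\widehat\Sigma\vartheta\|_\infty\le C_0\varepsilon\big\},$$
with $\widehat\theta_i=0$ if this linear program is infeasible.

Work on $\Omega$, and let $v=\widehat\theta_i-\theta_i$ and $S=\operatorname{supp}\theta_i$. Since $\theta_i$ is feasible, $\|\widehat\theta_i\|_1\le\|\theta_i\|_1\le1$. This implies
$$\|v\|_1\le2,\qquad\|v\|_1\le2\|v_S\|_1\le2\sqrt k\|v\|_2.$$
Feasibility of both vectors and Proposition 6(c) give
$$\|\Sigma v\|_\infty\le\|\widehat\Sigma v\|_\infty+\|\widehat\Sigma-\Sigma\|_{\max}\|v\|_1\le C\varepsilon.$$
By part 2 of Lemma 5,
$$\|v\|_1^2\le4k\|v\|_2^2\le Ck\sqrt K\,v^\top\Sigma v\le Ck\sqrt K\,\varepsilon\|v\|_1.$$
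So $\|v\|_1\le Ck\sqrt K\varepsilon$. By part 1 of Lemma 5,
$$\tfrac12\mu_-\|v\|_\infty\le\|\Sigma v\|_\infty+C\theta_+\|v\|_1\le CK^{3/2}\varepsilon.$$
This proves (c). On $\mathcal G$ we have $K=1+\gamma<2$, which proves (a). ∎

## 5. The upper bound in Theorem 2

In the proof of Theorem 2, constants may also depend on $\eta$ and on the bound for $\theta_+/\theta_-$. All $o(\cdot)$ terms are uniform over the class and over indices. Define
$$\bar m=\frac{\mu_+}{1-\gamma},\qquad\mathcal I=\frac{T\theta_-^2\mu_-}{4\bar m},\qquad\rho=\frac{\sqrt{2\log d}}{\sqrt{2\log d}+\sqrt{\log(dk)}}\in\Big[\frac12,\frac35\Big].$$
For $T=(1\pm\eta)T_c$,
$$\rho^2\mathcal I=2(1\pm\eta)\log d,\qquad(1-\rho)^2\mathcal I=(1\pm\eta)\log(dk).\tag{8}$$

Take $\delta=1/d$ in Section 3, so that $\varepsilon\asymp\theta_-\to0$. Put $\zeta_{ij}=2\xi_{ij}/(m_j\theta_-)$. We have $m_j/m_i\ge\mu_-/\bar m$ and $R\theta_-\to0$. Bernstein's inequality and Proposition 6(a) therefore give
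$$\mathbb P(|\zeta_{ij}|\ge x,\ \Omega)\le2\exp\big(-(1-o(1))x^2\mathcal I\big),\qquad0<x\le1.\tag{9}$$
This uses only (A) and that the row sums are at most $\gamma$.

For the rest of this section, $T=(1+\eta)T_c$.

### Reduction to a pilot estimator

Suppose that an estimator $\widetilde\Theta$ satisfies
$$\max_i\|\widetilde\theta_i-\theta_i\|_1=o(1)\quad\text{with probability }1-o(1).\tag{10}$$
It may use the same data. Define
$$\check\theta_{ij}=\widetilde\theta_{ij}+(\widehat B-\widetilde\Theta\widehat\Sigma)_{ij}/\widehat\Sigma_{jj}.$$
On $\Omega$ we have $\widehat\Sigma_{jj}=m_j/2+o(1)$, and $|\widehat\Sigma_{lj}|\le C\theta_-$ for $l\ne j$. By Proposition 6 and (10),
$$\check\theta_{ij}-\theta_{ij}=\frac{\xi_{ij}+\sum_{l\ne j}(\theta_{il}-\widetilde\theta_{il})\widehat\Sigma_{lj}+O(\varepsilon^{3/2})}{\widehat\Sigma_{jj}}=\theta_-\big(\zeta_{ij}+o(1)\big).$$

Declare an edge when $\check\theta_{ij}\ge\rho\theta_-$. There are at most $d^2$ non-edges and at most $dk$ edges. By (8) and (9), the error probability is at most
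$$o(1)+2d^2\,d^{-2(1+\eta-o(1))}+2dk\,(dk)^{-(1+\eta-o(1))}\to0.$$

It remains to prove (10). Passing to subsequences, we may assume that either $\gamma\to0$ or $\gamma$ is bounded away from zero. In the first case $\widetilde\Theta=0$ works, because $\|\theta_i\|_1\le\gamma$. The estimator then simply thresholds $\widehat B_{ij}/\widehat\Sigma_{jj}$.

### A pilot when $\gamma$ is bounded away from zero

Constants may now also depend on the lower bound for $\gamma$. We have $k\asymp1/\theta_-\to\infty$ and $T\asymp k^2\log d$.

A *candidate* is a pair $g=(\nu,\vartheta)$ such that:

- $\nu$ lies in a grid of mesh $1/k$ in $[\mu_-/2,2\mu_+]$;
- $\vartheta\in\mathbb R^d$ has at most $k$ nonzero entries, each in a grid of mesh $\theta_-/\log d$ in $[\theta_-,\theta_+]$.

Fix a row $i$ and write $\lambda=\lambda_i$ and $\lambda_g=\nu+\vartheta^\top X(t-)$. Put
$$L(g)=\int_0^T\log\lambda_g\,dN_i-\int_0^T\lambda_g\,dt,\qquad\mathcal H(g)=\big\langle(\sqrt{\lambda_g}-\sqrt\lambda)^2\big\rangle.$$
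Let $L_*$ be the same log-likelihood evaluated at $\lambda$. The pilot $\widetilde g=(\widetilde\nu,\widetilde\theta_i)$ maximizes $L(g)-\|\vartheta\|_0\log d$ over candidates.

Let $p(g)$ be the number of false edges of $g$ and $n(g)$ the number of missed edges. Each of Steps 1–3 holds with probability $1-O(d^{-2})$, so with probability $1-o(1)$ they hold for all rows.

**Step 1: no candidate fits too well.** Taking $\chi=\sqrt{\lambda_g/\lambda}$ in (F1) gives
$$\mathbb E\exp\big(\tfrac12[L(g)-L_*+T\mathcal H(g)]\big)\le1.$$
At most $Ck\,d^p(C\log d)^k$ candidates have $p(g)=p$. Apply Markov's inequality with exponent $p(g)\log d+Ck\log\log d+2\log d$, and take a union bound. Since $k\to\infty$, every $g$ satisfies
$$L(g)-L_*+T\mathcal H(g)\le2p(g)\log d+o(k\log d).\tag{11}$$

**Step 2: a candidate with the true support fits well.** Round the nonzero entries of $\theta_i$ to the grid, obtaining $\vartheta_\circ$. Then $\|\theta_i-\vartheta_\circ\|_1=o(1)$ and $\|\theta_i-\vartheta_\circ\|_*=o(k^{-1/2})$. Choose a grid point $\nu_\circ$ within $1/k$ of $\mu_i+(\theta_i-\vartheta_\circ)^\top m$. Write $g_\circ=(\nu_\circ,\vartheta_\circ)$ and $\lambda_\circ=\lambda_{g_\circ}$.

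By Lemma 3, $f=(\lambda-\lambda_\circ)^2/\lambda_\circ$ has mean $o(1/k)$. The ratio $\lambda/\lambda_\circ$ is bounded on $\mathbb R_+^d$, so differentiation shows that $f$ is $C\theta_i$-Lipschitz. Since $\|\theta_i\|_*\le Ck^{-1/2}$, Lemma 3 with $u=2\log d$ gives
$$\langle f\rangle\le o(1/k)+Ck^{-3/2}=o(1/k).$$
Taking $\chi=\lambda/\lambda_\circ$ in (F1) gives $\mathbb E\exp(L_*-L(g_\circ)-T\langle f\rangle)\le1$. Hence
$$L_*-L(g_\circ)\le T\langle f\rangle+2\log d=o(k\log d).\tag{12}$$

**Step 3: $\mathcal H$ controls the error.** We claim that every $g$ satisfies
$$\mathcal H(g)\ge\frac{v^\top\Sigma v}{4\bar m}-o(1/k),\qquad v=\vartheta-\theta_i.\tag{13}$$
Note that $\|v\|_*\le Ck^{-1/2}$, so $v^\top\Sigma v=O(1/k)$. Put $\Delta=\lambda_g-\lambda$ and $\kappa=k^{-1/4}$. Then
$$(\sqrt{\lambda_g}-\sqrt\lambda)^2\ge\frac{\Delta^2}{4(\lambda+|\Delta|)}\ge f_g:=\frac{\min(|\Delta|,\kappa)^2}{4(\lambda+\kappa)}.$$
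The function $f_g$ is $C\kappa(|v|+\theta_i)$-Lipschitz. There are at most $d^{(1+o(1))k}$ candidates. Lemma 3 with $u=3k\log d\le T$ therefore gives $\langle f_g\rangle\ge\mathbb Ef_g-C\kappa/k$ for all of them.

To bound $\mathbb Ef_g$, use Lemma 3 again. Outside an event of probability $Ce^{-ck^{1/4}}$, both $|\Delta-\mathbb E\Delta|$ and $|\lambda-m_i|$ are at most $\kappa/4$ at time zero. There are two cases.

- If $|\mathbb E\Delta|>\kappa/2$, then $\mathbb Ef_g\ge c\kappa^2$, which is much larger than $1/k$.
- If $|\mathbb E\Delta|\le\kappa/2$, then $f_g\ge\Delta^2/(4\bar m+8\kappa)$ outside the exceptional event. By Cauchy–Schwarz, that event contributes $o(1/k)$ to $\mathbb E\Delta^2$. Also $\mathbb E\Delta^2\ge v^\top\Sigma v$.

In both cases (13) follows.

**Step 4: conclusion.** Take $g=\widetilde g$, and write $p,n,v$ for the corresponding quantities. Maximality gives $L(\widetilde g)-L(g_\circ)\ge(p-n)\log d$. With (11) and (12),
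$$T\mathcal H(\widetilde g)\le(p+n)\log d+o(k\log d)\le\frac{\|v\|_2^2}{\theta_-^2}\log d+o(k\log d).$$
On the other hand, (13) and part 3 of Lemma 5 give
$$T\mathcal H(\widetilde g)\ge(\log2-\tfrac12)\,\mathcal I\,\frac{\|v\|_2^2}{\theta_-^2}-o(k\log d).$$
Now $\mathcal I\ge(1+\sqrt2)^2\log d$, and
$$(\log2-\tfrac12)(1+\sqrt2)^2>0.193\times5.82>1.1.$$
Hence $\|v\|_2^2=o(k\theta_-^2)$. It follows that $\|v\|_1\le\sqrt{2k}\|v\|_2=o(k\theta_-)=o(1)$. This proves (10), and so $\mathcal R((1+\eta)T_c)\to0$. ∎

## 6. Lower bounds

In both constructions, the unknown edges point into *targets*, which have no outgoing edges. We reveal to the estimator the complete trajectories $\mathcal E$ of all other nodes. The law of $\mathcal E$ does not depend on the unknown edges. Given $\mathcal E$, the targets are independent inhomogeneous Poisson processes.

We use the elementary inequality
$$x\log(x/y)-x+y\le\frac{(x-y)^2}{2\min(x,y)},\qquad x,y>0.\tag{14}$$
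We first bound the information in the observed initial state.

**Lemma 7.** There is a nondecreasing function $\omega:[0,\infty)\to[0,1)$, depending only on $\mu_-$ and with $\omega(0+)=0$, such that the following holds. Let $\lambda,\lambda'\ge\mu_-$ be two jointly stationary, $\mathcal E$-measurable intensities for a target $i$. Then the total variation distance between the two laws of $(\mathcal E,X_i(0))$ is at most $\omega(\mathbb E|\lambda(0)-\lambda'(0)|)$.

*Proof.* Couple the two processes by thinning a common Poisson measure. Their initial states are $\Xi+W$ and $\Xi+W'$. Here $\Xi$ comes from a common Poisson process of rate $\mu_-$ and is independent of $(\mathcal E,W,W')$. Moreover $\mathbb E|W-W'|\le\mathbb E|\lambda(0)-\lambda'(0)|$.

Decomposing at the last point before time zero gives $\Xi=e^{-\sigma}(1+\Xi')$, where $\sigma\sim\mathrm{Exp}(\mu_-)$ and $\Xi'$ is a copy of $\Xi$ independent of $\sigma$. Since $\Xi'$ is unbounded, $\Xi$ has a density that is positive on $(0,\infty)$.

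Thus $\tau(x)=\mathrm{TV}(\Xi,\Xi+x)$ is continuous, vanishes at zero, and is always less than one. The distance in question is at most $\mathbb E\tau(|W-W'|)$. Define
$$\omega(b)=\sup\{\mathbb E\tau(V):V\ge0,\ \mathbb EV\le b\}.$$
Markov's inequality gives $\omega(b)<1$ and $\omega(0+)=0$. ∎

### Proof of Theorem 1(b)

Give every node background rate $\mu_-$. Form $\lfloor d/2\rfloor$ disjoint pairs $(j,i)$. Independently in each pair, include the edge $j\to i$ of weight $\theta_-$ with probability $1/2$.

Consider one pair. Let $\pi$ be the minimum of the two laws of $(\mathcal E,X_i(0))$. By Lemma 7 and $\theta_-\le1$, its mass $w$ is at least $1-\omega(\mu_-)>0$. By (14), the conditional Kullback–Leibler divergence between the two laws of $N_i$ on $(0,T]$ is at most
$$J=\frac{\theta_-^2}{2\mu_-}\int_0^TX_j^2\,dt.$$

The Bretagnolle–Huber inequality states that $\int\min(dP,dQ)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$ [15, Lemma 2.6]. With Jensen's inequality, it shows that the Bayes error for this pair is at least
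$$\frac14\int e^{-J}d\pi\ge\frac w4e^{-\mathbb EJ/w}\ge ce^{-C\theta_-^2T}.$$
The pairs are independent, so the Bayes probability of recovering all of them is at most $(1-ce^{-C\theta_-^2T})^{\lfloor d/2\rfloor}$. ∎

### The lower bound in Theorem 2

Let $T=(1-\eta)T_c$. Since $\mathcal R$ is nonincreasing, we may assume $\eta\le1/4$. Put $s=\lceil k/\log d\rceil$. For large $d$ we have $s\le k$, and also $s=o(d)$ and $s\theta_+\to0$.

**Construction.** Take three disjoint sets of nodes, and leave any remaining nodes isolated.

- There are $k+1$ *hubs*, with background rate $\mu_+$. Each excites every other hub with weight $\theta_+$, so their mean rate is $\bar m$. Fix a set $\mathsf H$ of $k-s$ hubs.
- There is a set $\mathsf J$ of $\lfloor d/5\rfloor$ *sources*. They are independent Poisson processes of rate $\mu_-$.
- There are $\lfloor d/5\rfloor$ targets.

For $z\in[0,1]^{\mathsf J}$ with at most $s$ nonzero entries, define
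$$\lambda^z=\mu_++\theta_+\sum_{l\in\mathsf H}X_l+\theta_-\sum_{j\in\mathsf J}z_j(X_j-\mu_-).$$
Because $\mu_-<\mu_+$ and $s\theta_-\to0$, its constant term lies in $[\mu_-,\mu_+]$ for large $d$. Its mean is $\bar m-o(1)$ and its variance is $O(\theta_+)$.

Identify sets with their indicator vectors. Each target independently receives the intensity $\lambda^S$, where $|S|$ equals $s-1$ or $s$ with equal probability, and $S\subset\mathsf J$ is uniform given its size. Every resulting network lies in $\mathcal G$.

For one target $i$, let $P_z$ be the law of $(\mathcal E,X_i(0),N_i|_{(0,T]})$ under $\lambda^z$. For $|A|=s-1$ and $j\in\mathsf J\setminus A$, introduce the intermediate law
$$Q_{A,j}=P_{A+\rho e_j}.$$
It comes from a network that satisfies (A) and has row sums at most $\gamma$. So Proposition 6 and (9) apply to it.

**A typical event under $Q_{A,j}$.** Define the scores
$$\psi_l(S)=\frac2{\mu_-\theta_-T}\int_0^T(Z_l(t-)-\mu_-)\,(dN_i-\lambda^S\,dt),\qquad l\in\mathsf J.$$
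Let $G_{A,j}$ be the event that:

1. $j$ is the unique maximizer of $\psi_l(A)$ over $l\in\mathsf J\setminus A$;
2. $j$ is the unique minimizer of $\psi_l(A\cup\{j\})$ over $l\in A\cup\{j\}$;
3. $dQ_{A,j}/dP_A\le d^{2-\eta}$ and $dQ_{A,j}/dP_{A\cup\{j\}}\le(dk)^{1-\eta/2}$.

We claim that $Q_{A,j}(G_{A,j})\to1$. By symmetry this probability does not depend on $(A,j)$.

Write $z=A+\rho e_j$. Let $(S,r)$ be either $(A,\rho)$ or $(A\cup\{j\},\rho-1)$. Then $\lambda^z-\lambda^S=r\theta_-(X_j-\mu_-)$. The sources are independent with variance $\mu_-/2$, so on $\Omega$ Proposition 6(c) gives
$$\psi_l(S)=\zeta_{il}+r\mathbf 1_{l=j}+o(1).$$
By (8), (9) and $\eta\le1/4$, the following hold outside an event of probability at most $2d\cdot d^{-1.2}+2k(dk)^{-0.6}+o(1)=o(1)$:
$$\max_{l\in\mathsf J}|\zeta_{il}|\le0.9\rho,\qquad\max_{l\in A}|\zeta_{il}|\le0.9(1-\rho),\qquad|\zeta_{ij}|\le0.01.$$
These bounds imply conditions 1 and 2.

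For condition 3, factor $dQ_{A,j}/dP_S$ into the ratio for $(\mathcal E,X_i(0))$ and the conditional ratio for the path. The probability that the first factor exceeds $2$ is at most twice the total variation distance. This tends to zero by Lemma 7. The logarithm of the second factor is
$$\int_0^T\log\frac{\lambda^z}{\lambda^S}\,dM_i+\int_0^T\Big(\lambda^z\log\frac{\lambda^z}{\lambda^S}-\lambda^z+\lambda^S\Big)dt.$$
The martingale term has variance $O(T\theta_-^2)=O(\log d)$. By (14), the other term is at most
$$\frac{r^2\theta_-^2T}2\Big\langle\frac{(X_j-\mu_-)^2}{\min(\lambda^z,\lambda^S)}\Big\rangle.$$

The denominator is at least $\mu_-$ and differs from $\bar m$ by $o(1)$ in $L^2$. Replacing it by $\bar m$ therefore changes the time average by $o(1)$ in $L^1$. The law of $X_j$ is fixed and $T\to\infty$, so the ergodic theorem gives $\langle(X_j-\mu_-)^2\rangle\to\mu_-/2$ in probability.

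Thus the log-likelihood ratio is at most $r^2\mathcal I+o_{\mathbb P}(\log d)$. Condition 3 now follows from (8), which proves the claim.

**Error for one target.** Condition on $\mathcal E$. This does not change the likelihood ratios, because $\mathcal E$ has the same law under every $P_z$. Let $\widehat S$ be any estimator of $S$.

For fixed $A$, condition 1 makes the events $G_{A,j}$ disjoint. Hence
$$P_A(\widehat S\ne A\mid\mathcal E)\ge d^{\eta-2}\sum_{j\in\mathsf J\setminus A}Q_{A,j}(\widehat S\ne A,\ G_{A,j}\mid\mathcal E).$$
For fixed $S$ of size $s$, condition 2 makes the events $G_{S\setminus\{j\},j}$ disjoint. Hence
$$P_S(\widehat S\ne S\mid\mathcal E)\ge(dk)^{\eta/2-1}\sum_{j\in S}Q_{S\setminus\{j\},j}(\widehat S\ne S,\ G_{S\setminus\{j\},j}\mid\mathcal E).$$

For large $d$, both $(|\mathsf J|-s+1)d^{\eta-2}$ and $s(dk)^{\eta/2-1}$ are at least $d^{\eta/3-1}$. Also, $\widehat S$ cannot equal both $A$ and $A\cup\{j\}$. Averaging the two inequalities over the prior shows that the conditional Bayes error $e(\mathcal E)$ satisfies
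$$e(\mathcal E)\ge\tfrac12d^{\eta/3-1}\operatorname*{avg}_{A,j}Q_{A,j}(G_{A,j}\mid\mathcal E).$$
The average lies in $[0,1]$, and its expectation tends to one by the claim. So $e(\mathcal E)\ge\frac14d^{\eta/3-1}$ with probability $1-o(1)$.

**Error for the network.** Given $\mathcal E$, the pairs consisting of a target's parent set and its data are independent and identically distributed. The posterior factorizes, so the Bayes rule treats the targets separately. Therefore
$$1-\mathcal R(T)\le\mathbb E\big[(1-e(\mathcal E))^{\lfloor d/5\rfloor}\big]\le o(1)+\exp(-cd^{\eta/3})\to0.$$
This completes the proof of Theorem 2. ∎
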